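\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Upper tails for arithmetic progressions]{Upper tails for arithmetic progressions in a random set: phase boundaries and conditional structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
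Let $X_k$ count the $k$-term arithmetic progressions in a $p$-random subset of $\{1,\dots,N\}$ or $\mathbb{Z}/N\mathbb{Z}$. We prove one formula for the asymptotics of $\log\mathbb{P}(X_k\ge \mathbb{E}X_k+t)$ that holds for every $p\to0$ and every feasible $t\to\infty$ much larger than the standard deviation. It also holds for constant $p$ when $t=o(N^2)$. This extends the theorem of Bhattacharya, Ganguly, Shao, and Zhao to the whole sparse range and settles the boundary cases left open by Harel, Mousset, and Samotij. We also characterize the sets of integers with asymptotically the most $k$-term progressions, and use this to identify the structure that appears in the random set when it is conditioned on the upper tail.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $k\ge3$, let $\Omega$ be $[N]:=\{1,\dots,N\}$ or $\ZZ/N\ZZ$, and form $\Omega_p$ by keeping each element of $\Omega$ independently with probability $p$. Write $X_k$ for the number of $k$-term arithmetic progressions ($k$-APs) in $\Omega_p$, and $\mu$ and $\sigma^2$ for its mean and variance. We study the \emph{upper tail rate} $-\log\PP(X_k\ge\mu+t)$.

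For $t=\delta\mu$, Warnke~\cite{War} found the order of magnitude of the rate. Bhattacharya, Ganguly, Shao, and Zhao~\cite{BGSZ}, building on the nonlinear large deviation theory of Chatterjee and Dembo~\cite{CD} and Eldan~\cite{Eldan}, found the constant. For $\Omega=[N]$ and fixed $\delta>0$, their main theorem reads
\begin{equation}\label{eq:BGSZ}
\PP(X_k\ge(1+\delta)\mu)=p^{(1+o(1))\sqrt\delta Np^{k/2}},
\end{equation}
provided that $p\to0$ and $p\ge N^{-\frac1{6k(k-1)}}\log N$. Bri\"et and Gopi~\cite{BG} widened the range. Harel, Mousset, and Samotij~\cite{HMS22} then proved \eqref{eq:BGSZ} whenever $p\to0$ and $Np^{k/2}\gg\log N$, and showed that the tail is Poissonian when $1\ll Np^{k/2}\ll\log N$. Smaller deviations were studied in \cite{BGSZ,FGSS,GKS,War}.

The strongest earlier result that we know of is in a second paper of Harel, Mousset, and Samotij~\cite{HMS24}. Let $h(x):=(1+x)\log(1+x)-x$. For $\Omega=[N]$, $N^{-2/k}\lesssim p\ll1$, and $t\gg\sigma$, they determine the rate in three regimes.
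\begin{itemize}
\item[(1)] In the \emph{Gaussian} regime, where $Np^{k-1}\to\infty$ and $t$ is small, it is $t^2/(2\sigma^2)$.
\item[(2)] In the \emph{Poisson} regime, where $Np^{k-1}\to0$ and $t$ is small, it is $\mu h(t/\mu)$.
\item[(3)] In the \emph{localized} regime, where $t$ is large, it is $\sqrt{2(k-1)t}\log(1/p)$.
\end{itemize}
Here $t$ is small or large according as the expression in (1) or (2) is much smaller or much larger than the one in (3). Their theorem excludes the three boundaries between the regimes. Even for fixed $\delta$, it leaves the window $Np^{k/2}\asymp\log N$ open.

Our main result has no such exclusions. For $\Omega=[N]$, every $p\to0$, and every feasible $t\gg1+\sigma$, we show that
\begin{equation}\label{eq:intro}
-\log\PP(X_k\ge\mu+t)\sim\min_{0\le s\le t}\left\{\sqrt{2(k-1)s}\,\log(1/p)+\sigma^2h\Big(\frac{t-s}{\sigma^2}\Big)\right\}.
\end{equation}
Thus a small cluster supplies $s$ of the extra progressions, and a global fluctuation supplies the rest. On the boundary of the localized regime both parts can be of order $t$, and the rate is then smaller by a constant factor than that of either mechanism alone. The possibility of such coexistence was raised in \cite{GKS,HMS22}. We also treat $\ZZ/N\ZZ$, and constant $p$ with $t=o(N^2)$.

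Our second result identifies the cluster. It was pointed out in \cite{HMS22} that a description of the conditioned random set was blocked by an extremal question: which sets have asymptotically the largest number of $k$-APs for their size? We answer this question. For $k\ge4$ such a set is close to a single progression. For $k=3$ it is close to one of the exact extremizers of Green and Sisask~\cite{GS}, which are unions of two progressions.

The proof of \eqref{eq:intro} treats all regimes together and does not rely on the tail estimates above. We expose $\Omega_p$ one element at a time and truncate the resulting martingale, as is done for the Gaussian regime in \cite{HMS24}, following Freedman~\cite{Freedman}. We then use a deletion lemma in the spirit of \cite{JR,RR,Tal} in two ways. It gives a sharp bound on the exponential compensator of the truncated martingale, which yields the term $\sigma^2h(\cdot)$. It also shows that what was lost in the truncation is accounted for by the progressions inside one small dense set. There are few such sets, which is the entropic stability of \cite{HMS22}, and a single supermartingale adds the two costs.

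\section{Statements of results}

\subsection{Notation}
Asymptotic notation refers to $N\to\infty$ with $k$ fixed. We write $f\lesssim g$ for $f=O(g)$, $f\asymp g$ for $f=\Theta(g)$, $f\sim g$ for $f=(1+o(1))g$, and $f\ll g$ or $g=\omega(f)$ for $f=o(g)$. Implied constants may depend on any parameter declared to be fixed. In proofs we pass to subsequences freely, so that a nonnegative sequence either tends to zero or is $\gtrsim1$.

A $k$-AP is a set $\{a,a+b,\dots,a+(k-1)b\}$ with $k$ distinct elements. Let $X(A)=X_k(A)$ be the number of $k$-APs contained in $A$, so that $X_k=X(\Omega_p)$. Put
\[
L:=\log(1/p),\qquad J(r):=\sigma^2h\big(\max\{r,0\}/\sigma^2\big).
\]
Our standing hypotheses on $p=p_N>0$ and $t=t_N$ are
\begin{equation}\label{eq:hyp}
\limsup p<1,\qquad t\gg1+\sigma,\qquad \mu+t\le X(\Omega),\qquad \min\{p,\,t/N^2\}\to0.
\end{equation}

\subsection{The upper tail rate}
Define
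\begin{equation}\label{eq:Phi}
\Phi(t):=\min_{U\subset\Omega}\big\{|U|L+J(t-X(U))\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $k\ge3$, let $\Omega=[N]$ or $\ZZ/N\ZZ$, and assume \eqref{eq:hyp}. Then
\[
-\log\PP(X_k\ge\mu+t)=(1+o(1))\,\Phi(t).
\]
\end{theorem}

\begin{remark}
For $p$ bounded away from $1$ and a nonempty tail event, \eqref{eq:hyp} excludes only problems of a different kind. If $t=O(\sigma)$, one is in the range of the central and Poisson limit theorems~\cite{BKL}. If $t=O(1)$ and $\sigma\to0$, the question is whether a configuration of bounded size appears. If $p\asymp1$ and $t\asymp N^2$, the rate is given by the variational problem of \cite[Theorem~2.1]{BGSZ}, and we do not solve that problem.
\end{remark}

Theorem~\ref{thm:main} allows composite $N$, where subgroups affect the value of \eqref{eq:Phi}. The formula becomes explicit when
\begin{equation}\label{eq:rect}
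\Omega=[N],\qquad\text{or}\qquad \Omega=\ZZ/N\ZZ\text{ with $N$ prime and }t=o(N^2).
\end{equation}
For $x\in[0,1]$, let
\[
F(x):=\sqrt{2(k-1)xt}\,L+J((1-x)t).
\]

\begin{theorem}\label{thm:explicit}
Under \eqref{eq:hyp} and \eqref{eq:rect}, we have $-\log\PP(X_k\ge\mu+t)\sim\min_{0\le x\le1}F(x)$.
\end{theorem}

For fixed $\delta$, this gives the following form of \eqref{eq:BGSZ}, valid at every density for which $p\to0$ and $\mu\to\infty$.

\begin{corollary}\label{cor:delta}
Fix $\delta>0$. Let $\Omega=[N]$, or $\Omega=\ZZ/N\ZZ$ with $N$ prime. If $p\to0$ and $\mu\to\infty$, then
\[
-\log\PP(X_k\ge(1+\delta)\mu)\sim\min_{0\le y\le\delta}\Big\{\sqrt{2(k-1)y\mu}\,\log(1/p)+\mu h(\delta-y)\Big\}.
\]
\end{corollary}

On the boundary where the Gaussian and localized rates are comparable, the minimizer jumps.

\begin{corollary}\label{cor:window}
Assume \eqref{eq:hyp} and \eqref{eq:rect}. Suppose that $t=o(\sigma^2)$ and $\sqrt{2(k-1)t}\,L\sim\beta t^2/(2\sigma^2)$ for a constant $\beta>0$. Then
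\[
-\log\PP(X_k\ge\mu+t)\sim\frac{t^2}{2\sigma^2}\min_{0\le x\le1}\big\{\beta\sqrt x+(1-x)^2\big\}.
\]
For $\beta>\sqrt{32/27}$ the unique minimizer is $x=0$. For $\beta<\sqrt{32/27}$ it is the root of $4\sqrt x(1-x)=\beta$ in $(2/3,1)$, and the minimum is less than both $1$ and $\beta$.
\end{corollary}

\begin{remark}
The same minimization appears in Nagaev's work~\cite{Nag} on sums of independent random variables with stretched exponential tails.
\end{remark}

\subsection{Structure}
Every $n$-element set of integers has at most $n^2/(2(k-1))$ $k$-APs, and an interval attains this bound asymptotically; see \cite{BGSZ,GS} or Section~\ref{sec:blocks}. For $0\le a\le b$, let
\[
G(a,b):=\{x\in\ZZ:|x|\le a\}\cup\{x\in2\ZZ:|x|\le b\}.
\]
Green and Sisask~\cite{GS} showed that these sets have as many $3$-APs as an interval of the same size. A \emph{model set} in $\ZZ$ or $\ZZ/N\ZZ$ is an arithmetic progression if $k\ge4$, and an image of some $G(a,b)$ under a map $x\mapsto c+qx$ with $q\ne0$ if $k=3$. We also allow the empty set.

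\begin{theorem}\label{thm:stability}
Fix $k\ge3$ and let $n\to\infty$. Let $A$ be an $n$-element subset of $\ZZ$, or of $\ZZ/N\ZZ$ with $N$ prime and $n=o(N)$. If $X_k(A)\ge(1-o(1))\,n^2/(2(k-1))$, then $|A\triangle P|=o(n)$ for some model set $P$.
\end{theorem}

The next theorem covers the localized regime and its boundary.

\begin{theorem}\label{thm:structure}
Assume \eqref{eq:hyp}, \eqref{eq:rect}, and $J(t)\gtrsim\sqrt t\,L$. Fix $K_0\ge1$. Conditionally on $X_k\ge\mu+t$, with probability $1-o(1)$ there is an $x\in[0,1]$ with $F(x)\sim\min F$ such that:
\begin{itemize}
\item[(a)] some model set $P$ has $|P|=\sqrt{2(k-1)xt}+o(\sqrt t)$ and $|P\setminus\Omega_p|=o(\sqrt t)$;
\item[(b)] every subset of $\Omega_p$ of size at most $K_0\sqrt t$ contains at most $(x+o(1))t$ $k$-APs.
\end{itemize}
\end{theorem}

\begin{remark}
Wherever $p\to0$ and $Np^{k/2}\gg\log N$, this shows that for $k\ge4$ the set $[N]_p$, conditioned on the event in \eqref{eq:BGSZ}, contains almost all of a progression of length $\sqrt\delta Np^{k/2}$. In Corollary~\ref{cor:window}, it shows that the share of the excess carried by a cluster jumps from $0$ to $2/3$ at $\beta=\sqrt{32/27}$. For $k=3$ we do not determine which ratio $a/b$ the conditioned set prefers. All ratios have the same cost to first order.
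\end{remark}

\section{Preliminaries}

Throughout Sections 3--6 we assume \eqref{eq:hyp} and write $R=\Omega_p$, $Y_i=\one\{i\in R\}$, and $\Phi=\Phi(t)$. We order $\Omega$ by identifying it with $[N]$. The family $\cH$ of $k$-APs in $\Omega$ has the following property:
\begin{equation}\label{eq:H}
\text{each element lies in $\Theta(N)$ members, and each pair in $O(1)$ members.}
\end{equation}
In particular $X(U)\lesssim|U|^2$. Put $d:=Np^{k-1}$. Summing covariances over intersecting pairs of progressions gives
\begin{equation}\label{eq:var}
\mu\asymp Npd,\qquad \sigma^2\asymp Npd(1+d),\qquad \sigma^2\sim\mu\ \text{ if }d\to0.
\end{equation}

\subsection{The variational problem}
Let $\phi(x):=e^x-1-x$, and for $r>0$ let $\lambda_r:=\log(1+r/\sigma^2)$. We have
\begin{equation}\label{eq:J}
J(r)=\lambda_rr-\sigma^2\phi(\lambda_r),\qquad \tfrac12\lambda_rr\le J(r)\le\lambda_rr,\qquad J(cr)\le c^2J(r)\ \ (c\ge1).
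\end{equation}
The inequalities follow from $h(x)=\int_0^x\log(1+y)\,dy$ and concavity of the integrand. Since $\phi(\lambda)\le\frac\lambda2(e^\lambda-1)$ for $\lambda\ge0$, we also have
\begin{equation}\label{eq:half}
\sigma^2\phi(\lambda)\le\lambda r/2\qquad(0\le\lambda\le\lambda_r).
\end{equation}
Let $\Psi(s):=\min\{|U|:X(U)\ge s\}$.

\begin{lemma}\label{lem:Psi}
If $s\to\infty$, $s\le s'\le X(\Omega)$, and $s'\sim s$, then $\Psi(s')\sim\Psi(s)\asymp\sqrt s$.
\end{lemma}

\begin{proof}
The order of magnitude follows from $X(U)\lesssim|U|^2$ and from considering intervals. Let $U$ attain $\Psi(s)$. If $s=o(N^2)$, choose an integer $n\to\infty$ with $s'-s\ll n^2\ll s$. Some interval of length $n$ contains only $o(n)$ elements of $U$, and adding it to $U$ creates $\gtrsim n^2$ new progressions.

Now let $s\asymp N^2$. If $X(\Omega)-X(U)=o(N^2)$, then $|U|\sim N$ by \eqref{eq:H}, and we are done. Otherwise, for any fixed $\eps>0$, adding a random set of $\lceil\eps N\rceil$ elements creates $\gtrsim\eps^kN^2\gg s'-s$ new progressions on average.
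\end{proof}

The proof of Theorem~\ref{thm:main} uses nothing about progressions beyond \eqref{eq:H} and Lemma~\ref{lem:Psi}. It is organized around the scale
\[
m:=\max\{\sqrt t,\ L/\lambda_t\}.
\]

\begin{lemma}\label{lem:scale}
We have $m\to\infty$, $\Phi\to\infty$, $\Phi\asymp tL/m\le mL$, and $d\lesssim p^{1/3}m$. If $t'\le t$ and $t'\sim t$, then $\Phi(t')\sim\Phi(t)$.
\end{lemma}

\begin{proof}
Clearly $\Phi\le\min\{\Psi(t)L,J(t)\}$. Conversely, each $U$ has either $X(U)\ge t/2$ or $J(t-X(U))\ge J(t)/4$. Hence $\Phi\asymp\min\{\sqrt tL,\lambda_tt\}=tL/m$. This tends to infinity, as $\lambda_tt\gtrsim\min\{t,t^2/\sigma^2\}$. Next, $m^3\ge tL/\lambda_t\ge L\sigma^2\gtrsim Npd^2$, so $(d/m)^3\lesssim d/(Np)\le p$.

Finally, let $U$ attain $\Phi(t')$. If $t'-X(U)\gtrsim t$, then $J(t-X(U))\sim J(t'-X(U))$ by \eqref{eq:J}. Otherwise $X(U)\ge(1-o(1))t$, so $|U|\ge(1-o(1))\Psi(t)$ by Lemma~\ref{lem:Psi}. In both cases $\Phi(t)\le(1+o(1))\Phi(t')$, and $\Phi$ is nondecreasing.
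\end{proof}

\subsection{The exposure martingale}
For $i\in e\in\cH$, let $e_{<i}$ and $e_{>i}$ be the parts of $e$ below and above $i$. For $A\subset\Omega$, define
\[
D_i(A):=\sum_{e\ni i}p^{|e_{>i}|}\,\one\{e_{<i}\subset A\},
\]
and let $D_i'(A)$ be the part of this sum with $e_{>i}=\emptyset$. When the argument is omitted, it is $R$. Note that $D_i$ depends only on $Y_1,\dots,Y_{i-1}$. Telescoping each monomial gives
\begin{equation}\label{eq:mart}
X(R)-\mu=\sum_i(Y_i-p)D_i,\qquad\text{and hence}\qquad \sigma^2=p(1-p)\sum_i\EE D_i^2.
\end{equation}
Let $G_{v,j}(A)$ count the pairs $(e,B)$ with $v\in e\in\cH$, $B\subset(e\setminus\{v\})\cap A$, and $|B|=j$. Put
\[
\Gamma_v(A):=\sum_{j=0}^{k-2}p^{k-1-j}G_{v,j}(A).
\]
All these functions are increasing in $A$, and $D_v\le\Gamma_v+G_{v,k-1}$.

\begin{lemma}\label{lem:lip}
Let $S\subset A$ and $\Delta_i:=D_i(A)-D_i(A\setminus S)$. Then
\[
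p\sum_{i\in\Omega}\Delta_i\le\sum_{v\in S}\Gamma_v(A),\qquad \sum_{i\in A}\Delta_i\le X(A)-X(A\setminus S)+\sum_{v\in S}\Gamma_v(A).
\]
\end{lemma}

\begin{proof}
Both sums run over pairs $(i,e)$ such that $e_{<i}\subset A$ and $e_{<i}$ contains some $v\in S$. For the first inequality, send $(i,e)$ to $(v,e,B)$ with $B=e_{<i}\setminus\{v\}$. This map is injective, $|B|\le k-2$, and the weight $p^{1+|e_{>i}|}$ equals $p^{k-1-|B|}$. In the second sum, the pairs with $e_{>i}=\emptyset$ give distinct progressions in $A$ that meet $S$. The other pairs are handled as before, with $B=(e_{<i}\cup\{i\})\setminus\{v\}$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $p\le q\le\min\{2p,1\}$. Then $\EE D_i(\Omega_q)^2\le(q/p)^{2k}\,\EE D_i^2$ and
\[
\EE\big[D_i(\Omega_q)^3-D_i'(\Omega_q)\big]\lesssim d^3+d^2+pd.
\]
Moreover, $\EE D_i^3\lesssim d(1+d)^2$ and $\EE\Gamma_v^2\lesssim d^2+pd$.
\end{lemma}

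\begin{proof}
The first bound holds term by term. Expand $D_i^3$ as a sum over triples $(e,f,g)$ of progressions through $i$. Each term has mean $O(p^{|e\cup f\cup g|-1})$. Join two members of a triple if they share an element other than $i$. By \eqref{eq:H}, there are $O(N^c)$ triples with $c$ components, and they contribute $O(d^c)$. Now consider $c=1$ more closely. If $e,f,g$ are not all equal, their union has at least $k+1$ elements. If $e=f=g$ and $e_{>i}\ne\emptyset$, the term has an extra factor of at most $p^2$. These two kinds contribute $O(pd)$, and the remaining terms add up to $D_i'$. This proves the second bound, and the third follows since $\EE D_i'\lesssim d$.

Finally, $\Gamma_v$ is a sum of terms bounded by $p$, with total mean $O(d)$, each independent of all but $O(1)$ others. Its variance is therefore $O(pd)$.
\end{proof}

\subsection{A deletion lemma}
The next lemma is a version of Talagrand's inequality for two product measures on the cube \cite[Section~2.3]{Tal}. We use it in the manner of the deletion method of R\"odl and Ruci\'nski~\cite{RR} and Janson and Ruci\'nski~\cite{JR}, and include the short proof. Call $\PP(\Omega_q\in\cA)$ the \emph{$q$-measure} of a family $\cA$.

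\begin{lemma}\label{lem:del}
Let $0<p_0\le q<1$ and $x\ge0$. Let $\cA$ be a family closed under taking subsets, with $q$-measure $a>0$. With probability at least $1-(p_0/q)^x/a$, there is a set $S\subset\Omega_{p_0}$ with $|S|\le x$ and $\Omega_{p_0}\setminus S\in\cA$.
\end{lemma}

\begin{proof}
Let $f(A):=\min\{|S|:A\setminus S\in\cA\}$ and $z:=q/p_0$. By Markov's inequality it suffices to prove $\EE z^{f(\Omega_{p_0})}\le1/a$. We use induction on $N$, the case $N=0$ being trivial. Let $\cA_0\supset\cA_1$ be the sections of $\cA$ in which the last element is absent and present. Write their $q$-measures as $a_0$ and $ua_0$, with $0\le u\le1$, and let $f_0,f_1$ be the associated functions. Then $f=f_0$ if the last element is absent, and $f\le\min\{f_1,1+f_0\}$ if it is present. Since $\min\{1/u,z\}-1\le z(1-u)$, induction gives
\[
\EE z^f\le\frac{1-p_0+p_0\min\{1/u,z\}}{a_0}\le\frac{1+q(1-u)}{a_0}\le\frac1{a_0(1-q(1-u))}=\frac1a.\qedhere
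\]
\end{proof}

\section{Upper bound on the probability}\label{sec:upper}

In this section we prove that $\PP(X_k\ge\mu+t)\le e^{-(1-o(1))\Phi}$. Until Section~\ref{sec:upper-end} we assume that $p\to0$. Set
\[
\alpha:=\frac1{20k},\qquad q_1:=p^{1-\alpha},\qquad q_2:=p^{1-2\alpha}.
\]
The bound $d\lesssim p^{1/3}m$ has two consequences. First,
\begin{equation}\label{eq:q2}
Nq_2^{k-1}\le p^{-1/10}d=o(p^{1/5}m).
\end{equation}
Second, $N/m=o(p^{-k})$. Hence $\log N=o(mL)$, and for each fixed $x>0$ and large $N$,
\begin{equation}\label{eq:count}
\#\{S\subset\Omega:|S|\le xm\}\le p^{-kxm}.
\end{equation}

\begin{lemma}\label{lem:deg}
For each fixed $\eta>0$ there is $c>0$ such that $\PP(\max_iD_i(\Omega_q)>\eta m)\le e^{-cmL}$ for $q\in\{p,q_1\}$ and large $N$. Moreover, $\PP(\max_v\Gamma_v>p^{1/5}m)\le e^{-\omega(mL)}$.
\end{lemma}

\begin{proof}
By Markov's inequality, the family $\{A:G_{v,j}(A)\le CNq_2^j\}$ has $q_2$-measure at least $1/2$ for a suitable constant $C$. Deleting an element changes $G_{v,j}$ by $O(1)$. So by Lemma~\ref{lem:del}, except with probability $2kNp^{\alpha x}$, we have $G_{v,j}(\Omega_q)\lesssim Nq_2^j+x$ for all $v$ and all $j\le k-1$. In that case
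\[
D_v(\Omega_q)\lesssim Nq_2^{k-1}+x,\qquad \Gamma_v(\Omega_q)\lesssim Nq_2^{k-1}+px.
\]
In view of \eqref{eq:q2}, we may take $x$ to be a small multiple of $m$ for the first claim, and $x=p^{-1/2}m$ for the second.
\end{proof}

\subsection{The truncated martingale}
Fix $0<\eps\le1/100$ and $K\ge1$, and define
\begin{equation}\label{eq:M}
\theta:=\eps m/K,\qquad \bar D_i:=\min\{D_i,\theta\},\qquad M:=\sum_i(Y_i-p)\bar D_i.
\end{equation}
We will use the function $g(x):=\phi(x)/x^2=\int_0^1(1-u)e^{ux}\,du$. It is increasing on the real line, and $g'(x)\le e^x$ for $x\ge0$. Monotonicity gives Bennett's bound
\begin{equation}\label{eq:bennett}
\EE e^{x(Y_i-p)}\le\exp\big(p(1-p)\phi(x)\big)\qquad(x\ge0).
\end{equation}

\begin{proposition}\label{prop:small}
Uniformly over $U\subset\Omega$, $r>0$, and $0<\lambda\le\min\{\lambda_r,KL/m\}$,
\[
\PP(U\subset R,\ M\ge r)\le\exp\Big(-(1-\eps)\big(|U|L+\lambda r-\sigma^2\phi(\lambda)\big)+o(\Phi)\Big)+e^{-\omega(\Phi)}.
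\]
\end{proposition}

\begin{proof}
Consider the increasing function $\Lambda(A):=p(1-p)\sum_i\phi(\lambda\bar D_i(A))$. We first bound its mean at a slightly larger density. Since $e^{\lambda\theta}\le p^{-\eps}$, we have $g(\lambda\bar D_i)\le g(\lambda)+\lambda p^{-\eps}\max\{D_i-1,0\}$. Since $D_i'\le D_i$ is a nonnegative integer, $D_i^2\max\{D_i-1,0\}\le D_i^3-D_i'$. Therefore, on every set,
\[
\phi(\lambda\bar D_i)\le\phi(\lambda)D_i^2+p^{-\eps}\lambda^3(D_i^3-D_i').
\]
Fix $\kappa>0$ with $(1+\kappa)^{2k+2}\le1+\eps$, and let $q=(1+\kappa)p$. By Lemma~\ref{lem:mom}, \eqref{eq:var}, and \eqref{eq:mart},
\[
\EE\Lambda(\Omega_q)\le(1+\kappa)^{2k}\sigma^2\phi(\lambda)+O\big(p^{-\eps}\lambda(d+p)\cdot\lambda^2\sigma^2\big)\le(1+\kappa)^{2k+1}\sigma^2\phi(\lambda).
\]
The last step uses $\lambda(d+p)\lesssim Lp^{1/3}$ and $\lambda^2\le2\phi(\lambda)$. Thus the family $\{A:\Lambda(A)\le(1+\eps)\sigma^2\phi(\lambda)\}$ has $q$-measure at least $\kappa/(1+\kappa)$. By Lemma~\ref{lem:del}, except with probability $e^{-\omega(\Phi)}$, it contains $R\setminus S$ for some $S\subset R$ with $|S|\le p^{-1/12}\Phi$.

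The map $x\mapsto\phi(\lambda\min\{x,\theta\})$ is $\lambda p^{-\eps}$-Lipschitz on $[0,\infty)$. By Lemmas~\ref{lem:lip} and~\ref{lem:deg}, again except with probability $e^{-\omega(\Phi)}$,
\[
\Lambda(R)-\Lambda(R\setminus S)\le\lambda p^{-\eps}\sum_{v\in S}\Gamma_v\le KLp^{1/5-\eps}|S|\le p^{1/6}|S|.
\]
We conclude that, except with probability $e^{-\omega(\Phi)}$,
\begin{equation}\label{eq:comp}
\Lambda(R)\le(1+\eps)\sigma^2\phi(\lambda)+p^{1/12}\Phi.
\end{equation}

Now let
\[
Z:=\prod_{i\in U}\frac{Y_i}p\ \prod_{i\notin U}\exp\big(\lambda(Y_i-p)\bar D_i-p(1-p)\phi(\lambda\bar D_i)\big).
\]
By \eqref{eq:bennett}, the $i$th factor has mean at most $1$ given $Y_1,\dots,Y_{i-1}$, so $\EE Z\le1$. If $U\subset R$, $M\ge r$, and \eqref{eq:comp} holds, then
\[
\log Z\ge|U|(L-\lambda\theta)+\lambda r-(1+\eps)\sigma^2\phi(\lambda)-p^{1/12}\Phi.
\]
Here $\lambda\theta\le\eps L$, and $\sigma^2\phi(\lambda)\le\lambda r-\sigma^2\phi(\lambda)$ by \eqref{eq:half}. Markov's inequality completes the proof.
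\end{proof}

\subsection{Locating the large increments}
In this subsection we assume that $m\asymp\sqrt t$, so that $\Phi\asymp mL$. We first show that almost all progressions meeting a small set lie inside a slightly larger one.

\begin{lemma}\label{lem:closure}
For each fixed $K_1$ there is a constant $K'$ such that the following holds with probability at least $1-e^{-3\Phi}$. Every $S\subset R$ with $|S|\le K_1m$ is contained in a set $S'\subset R$ with $|S'|\le K'm$ and
\[
X(R)-X(R\setminus S)\le X(S')+kp^{1/6}m^2.
\]
\end{lemma}

\begin{proof}
We choose constants $K_1<K_2<\dots<K_k$ in turn. For $S\subset\Omega$ with $|S|\le K_jm$, let $Z_S(A)$ count the $e\in\cH$ with $e\cap S\ne\emptyset$ and $\emptyset\ne e\setminus S\subset A$. Separating the cases $|e\cap S|=1$ and $|e\cap S|\ge2$ gives
\[
\EE Z_S(\Omega_{q_1})\lesssim mNq_1^{k-1}+m^2q_1\lesssim p^{1/5}m^2.
\]
So the family $\{A:Z_S(A)\le p^{1/6}m^2\}$ has $q_1$-measure at least $1/2$. Apply Lemma~\ref{lem:del} with $x=(K_{j+1}-K_j)m$, and take a union bound over $S$ using \eqref{eq:count}. If $K_{j+1}$ is large enough, then with probability at least $1-e^{-4\Phi}$ every such $S$ has a set $S^+\subset R$ with $|S^+|\le x$ and $Z_S(R\setminus S^+)\le p^{1/6}m^2$.

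Suppose that this holds for all $j<k$. Starting from $S_1=S\subset R$, put $S_{j+1}=S_j\cup S_j^+$. With at most $p^{1/6}m^2$ exceptions, a progression in $R$ that meets $S_j$ either lies in $S_j$ or has more elements in $S_{j+1}$ than in $S_j$. Hence all but $kp^{1/6}m^2$ of the progressions in $R$ that meet $S$ lie in $S':=S_k$.
\end{proof}

Fix $K'$ and $\gamma>0$. In the spirit of \cite{HMS22}, call $U\subset\Omega$ a \emph{core} if $|U|\le K'm$ and each element of $U$ lies in at least $\gamma m$ progressions contained in $U$. The empty set is a core.

\begin{lemma}\label{lem:cores}
There are $e^{o(mL)}$ cores.
\end{lemma}

\begin{proof}
Fix $\rho\in(0,1)$, and let $B$ be a $\rho$-random subset of a core $U$. For each $v\in U$, \eqref{eq:H} gives $\gtrsim m$ progressions in $U$ through $v$ that are disjoint apart from $v$. By the Chernoff bound, there is a constant $c>0$ such that, with probability $1-o(1)$, every $v\in U$ belongs to
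\[
\partial B:=\big\{v\in\Omega:e\setminus\{v\}\subset B\text{ for at least $cm$ progressions }e\ni v\big\}.
\]
So $U\subset\partial B$ for some $B$ with $|B|\le2\rho K'm$. As $k-1\ge2$, \eqref{eq:H} gives $|\partial B|\lesssim|B|^2/(cm)\lesssim m$. By \eqref{eq:count}, there are at most $p^{-2k\rho K'm}e^{O_\rho(m)}$ cores. This suffices, because $L\to\infty$ and $\rho$ is arbitrary.
\end{proof}

The next proposition yields both the upper bound and the structure theorem.

\begin{proposition}\label{prop:loc}
Suppose that $p\to0$ and $m\asymp\sqrt t$. Fix $0<\eps\le1/100$ and $K_0\ge1$, and let $0\le y\le2\Phi$. Put $X^*:=\max\{X(S):S\subset R,\ |S|\le K_0m\}$. The probability that $X(R)\ge\mu+t$ and that no $U\subset R$ satisfies both
\begin{equation}\label{eq:goodU}
X(U)\ge X^*-\eps t\qquad\text{and}\qquad|U|L+J\big((1-2\eps)t-X(U)\big)<y
\end{equation}
is at most $e^{-(1-\eps)y+o(\Phi)}$.
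\end{proposition}

\begin{proof}
Fix $K\ge1$ with $K\eps tL/(2m)\ge2\Phi$, and use the notation \eqref{eq:M}. By Lemma~\ref{lem:deg}, the family $\{A:\max_iD_i(A)\le\theta\}$ has $q_1$-measure at least $1/2$. By Lemma~\ref{lem:del}, with probability at least $1-e^{-3\Phi}$ it contains $R\setminus S$ for some $S\subset R$ of size $O(m)$. Enlarge $S$ so that it contains a set attaining $X^*$. Assume also that $\max_v\Gamma_v\le p^{1/5}m$ and that Lemma~\ref{lem:closure} provides a set $S'$ for $S$. All of this holds with probability at least $1-e^{-2\Phi}$.

Since $0\le D_i-\bar D_i\le D_i(R)-D_i(R\setminus S)$, Lemma~\ref{lem:lip} gives
\[
X(R)-\mu-M\le\sum_{i\in R}(D_i-\bar D_i)\le X(R)-X(R\setminus S)+\sum_{v\in S}\Gamma_v\le X(S')+o(t).
\]
Fix $\gamma>0$ with $\gamma K'm^2\le\eps t/2$. Repeatedly delete from $S'$ an element that lies in fewer than $\gamma m$ progressions of the current set. We end with a core $U\subset R$ such that $X(U)\ge X(S')-\eps t/2\ge X^*-\eps t$. If $X(R)\ge\mu+t$, then
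\[
M\ge r_U:=(1-\eps)t-X(U).
\]

By Lemma~\ref{lem:cores}, it now suffices to show that $\PP(U\subset R,\ M\ge r_U)\le e^{-(1-\eps)y+o(\Phi)}$ uniformly over the cores $U$ that violate the second condition in \eqref{eq:goodU}. If $r_U\le\eps t$, such a core has $|U|L\ge y$, and we use $\PP(U\subset R)=p^{|U|}$. Otherwise apply Proposition~\ref{prop:small} with $\lambda=\min\{\lambda_{r_U},KL/m\}$. By \eqref{eq:J} and \eqref{eq:half}, the quantity $\lambda r_U-\sigma^2\phi(\lambda)$ either equals $J(r_U)$ or is at least $K\eps tL/(2m)\ge y$. In both cases $|U|L+\lambda r_U-\sigma^2\phi(\lambda)\ge y$.
\end{proof}

\subsection{Completing the proof of the upper bound}\label{sec:upper-end}
There are three cases.

\medskip
\emph{Case 1: $p\to0$ and $m\asymp\sqrt t$.} Take $y=\Phi((1-2\eps)t)$ in Proposition~\ref{prop:loc}. No set satisfies \eqref{eq:goodU}, so $\PP(X_k\ge\mu+t)\le e^{-(1-\eps)y+o(\Phi)}$. Let $\eps\to0$ slowly and apply Lemma~\ref{lem:scale}.

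\medskip
\emph{Case 2: $p\to0$ and $m\gg\sqrt t$.} Now $\lambda_t=L/m$ and $\Phi=o(mL)$. Take $K=1$ in \eqref{eq:M}. By Lemma~\ref{lem:deg}, $X_k-\mu=M$ except with probability $e^{-\omega(\Phi)}$. Apply Proposition~\ref{prop:small} with $U=\emptyset$, $r=t$, and $\lambda=\lambda_t$, and recall that $J(t)\ge\Phi$.

\medskip
\emph{Case 3: $p\gtrsim1$.} Here $t=o(N^2)$ and $\sigma^2\asymp N^3$. So $\lambda:=\lambda_t=o(1/N)$ and $J(t)=o(N)$. Since $D_i\lesssim N$, we have $\phi(\lambda D_i)\le(1+o(1))\phi(\lambda)D_i^2$. The random variable $V:=p(1-p)\sum_iD_i^2$ has mean $\sigma^2$, and changing one $Y_v$ changes it by $O(N^2)$. By the bounded differences inequality~\cite{BLM}, for fixed $\eps>0$ we have $\PP(V>(1+\eps)\sigma^2)\le e^{-cN}$ with $c=c(\eps)>0$. By \eqref{eq:bennett}, $\exp\big(\lambda(X_k-\mu)-p(1-p)\sum_i\phi(\lambda D_i)\big)$ has mean at most $1$. Hence
\[
\PP(X_k\ge\mu+t)\le e^{-\lambda t+(1+2\eps)\sigma^2\phi(\lambda)}+e^{-cN}\le e^{-(1-2\eps)J(t)}+e^{-cN}.
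\]
As $\Phi\le J(t)=o(N)$, this finishes the proof. \qed

\section{Lower bound on the probability}

We produce the global fluctuation by an adaptive change of measure. Suppose that a law $\QQ$ includes $i$ in $R$ with a probability $p_i\in[p,p']$ depending on $Y_1,\dots,Y_{i-1}$. Coupling through uniform random variables shows that $\QQ$ lies stochastically between the laws of $\Omega_p$ and $\Omega_{p'}$. Its relative entropy is
\[
H(\QQ\,|\,\PP)=\sum_i\EE_\QQ I_p(p_i),\qquad I_p(x):=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}.
\]
For every event $E$ we have the standard inequality
\begin{equation}\label{eq:tilt}
-\QQ(E)\log\PP(E)\le H(\QQ\,|\,\PP)+\log2.
\end{equation}

\begin{proposition}\label{prop:tilt}
Fix $\eps\in(0,1)$, and suppose that $r\asymp t$ and $J(r)\lesssim\Phi$. There is a law $\QQ$ as above such that
\[
H(\QQ\,|\,\PP)\le(1+o(1))J(r),\qquad \QQ\big(X(R)\ge\mu+(1-\eps)r\big)\to1,
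\]
and $p'\to0$ if $p\to0$.
\end{proposition}

\begin{proof}
Let $a:=r/\sigma^2$. By \eqref{eq:J} and Lemma~\ref{lem:scale}, $\log(1+a)=\lambda_r\lesssim L/m=o(L)$. Also $\lambda_rd\to0$. Indeed, $\lambda_rd\lesssim Lp^{1/3}$ if $p\to0$, and $\lambda_rd\lesssim t/N^2$ if $p\gtrsim1$. Since $ap\le1$, we have $\sigma^2/p\ge r\to\infty$. By \eqref{eq:var} it follows that $Nd\to\infty$, and then $Np\ge\sqrt{Nd}\to\infty$.

We will use weights $W_i=\min\{D_i,T\}$ or $W_i=\min\{D_i',T\}$ with $T\lesssim1+d$. Put $V:=p(1-p)\sum_iW_i^2$. By Lemma~\ref{lem:lip}, flipping $Y_v$ changes $V$ by at most $2T\Gamma_v$. The Efron--Stein inequality~\cite{BLM} and Lemma~\ref{lem:mom} give, under $\PP$,
\begin{equation}\label{eq:ES}
\Var V\le4T^2p\sum_v\EE\Gamma_v^2\lesssim\sigma^4\Big(\frac1{Np}+\frac1{Nd}\Big)=o(\sigma^4).
\end{equation}
As $V$ is increasing in $R$, we get $V\ge\EE_\PP V-o(\sigma^2)$ with $\QQ$-probability $1-o(1)$.

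\medskip
\emph{Case 1: $a\to0$.} Take $W_i=\min\{D_i,T\}$ with $T=T_0(1+d)$. Since $W_i^2\ge D_i^2-D_i^3/T$, Lemma~\ref{lem:mom} gives $\EE_\PP V\ge(1-\eps/2)\sigma^2$ for a large constant $T_0$. Let $p_i=p+ap(1-p)W_i$. As $aT\to0$, we may take $p'=(1+aT)p\sim p$. Uniformly in $i$ we have $I_p(p_i)\le(1+o(1))a^2p(1-p)D_i^2/2$, and $\EE_\QQ D_i^2\le(1+o(1))\EE_\PP D_i^2$ by Lemma~\ref{lem:mom}. So $H(\QQ\,|\,\PP)\le(1+o(1))a^2\sigma^2/2\sim J(r)$. By \eqref{eq:mart},
\[
X(R)-\mu\ge aV+\sum_i(Y_i-p_i)D_i.
\]
Under $\QQ$ the last sum is a martingale with variance $O(\sigma^2)=o(r^2)$, and $aV\ge(1-\eps/2-o(1))r$ with probability $1-o(1)$.

\medskip
\emph{Case 2: $a\gtrsim1$.} Now $d\to0$, so $p\to0$ and $\mu\sim\sigma^2\lesssim r$. Also $p':=(1+a)p=p^{1-o(1)}\to0$. Take $W_i=\min\{D_i',1\}$, and call $i$ \emph{active} if $W_i=1$. We have $W_i\ge D_i'-(D_i^3-D_i')$ and $p\sum_i\EE_\PP D_i'=\mu$. So Lemma~\ref{lem:mom} gives $\EE_\PP V\ge(1-o(1))\mu$.

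Fix a small $\kappa>0$ and put $n=\lfloor(1-\kappa)\mu/p\rfloor$. Let $p_i=p'$ for the first $n$ active indices, and $p_i=p$ for all other indices. Then
\[
H(\QQ\,|\,\PP)\le nI_p(p')\sim nph(a)\le\mu h(a)\sim J(r).
\]
By \eqref{eq:ES}, with $\QQ$-probability $1-o(1)$ there are at least $n$ active indices. On this event, the number of the first $n$ that lie in $R$ agrees with a $\mathrm{Bin}(n,p')$ random variable, whose mean is asymptotic to $(1-\kappa)(\mu+r)\to\infty$. Each active element of $R$ is the largest element of a progression in $R$. So with $\QQ$-probability $1-o(1)$,
\[
X(R)\ge(1-2\kappa)(\mu+r)\ge\mu+(1-\eps)r,
\]
provided that $\kappa$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove that $\PP(X_k\ge\mu+t)\ge e^{-(1+o(1))\Phi}$. For every $U\subset\Omega$,
\begin{gather}
\PP(X_k\ge\mu+t)\ge p^{|U|}\,\PP(X(R\cup U)\ge\mu+t),\label{eq:plant}\\
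X(R\cup U)\ge X(R)+X(U)-X(R\cap U).\label{eq:union}
\end{gather}
Let $U$ attain $\Phi$, and put $r_0=\max\{t-X(U),0\}$. If $p\gtrsim1$, then $\Phi\lesssim t^2/N^3=o(\sqrt t)$, and so $X(U)=o(t)$.

Suppose first that $r_0\gtrsim t$. Fix $\eps\in(0,1/3)$, and take $\QQ$ from Proposition~\ref{prop:tilt} with $r=(1+3\eps)r_0$. Whether $p\to0$ or $p\gtrsim1$, we have $\EE_\QQ X(R\cap U)\le(p')^kX(U)=o(t)$. Since $(1-\eps)r\ge(1+\eps)r_0$, \eqref{eq:union} shows that $X(R\cup U)\ge\mu+t$ with $\QQ$-probability $1-o(1)$. By \eqref{eq:tilt}, \eqref{eq:plant}, and \eqref{eq:J},
\[
-\log\PP(X_k\ge\mu+t)\le|U|L+(1+3\eps)^2J(r_0)+o(\Phi).
\]
This suffices, as $\eps$ is arbitrary.

Suppose next that $r_0=o(t)$. Then $p\to0$, and $\Phi\ge(1-o(1))\Psi(t)L$ by Lemma~\ref{lem:Psi}. Choose $t'\sim t$ with $t'-t\gg\sigma+p^kt$, and let $U'$ be a smallest set with $X(U')\ge\min\{t',X(\Omega)\}$. Then $|U'|\sim\Psi(t)$ and $X(U')\lesssim t$. If $t'>X(\Omega)$, then $X(U')\ge\mu+t$. Otherwise, \eqref{eq:union} and the inequalities of Chebyshev and Markov give $X(R\cup U')\ge\mu+t$ with probability $1-o(1)$. In both cases we conclude by applying \eqref{eq:plant} to $U'$.
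\end{proof}

\section{The explicit rate and the conditional structure}

We use the bound
\begin{equation}\label{eq:max}
X(A)\le\frac{|A|^2}{2(k-1)}.
\end{equation}
For $A\subset\ZZ$ it is proved in Section~\ref{sec:blocks}. It also holds for $A\subset\ZZ/N\ZZ$ with $N$ prime and $|A|\le c_kN$, since by \cite[Theorem~2.4]{BGSZ} such a set has no more $k$-APs than an interval of $|A|$ integers. Together with the example of an interval, \eqref{eq:max} shows that under \eqref{eq:rect} we have $\Psi(s)\sim\sqrt{2(k-1)s}$ for $1\ll s\le t$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
A set $U$ attaining $\Phi$ has $|U|\lesssim\sqrt t$, so \eqref{eq:max} applies to it and gives $\Phi\ge\min F$. Conversely, let $x$ minimize $F$. If $xt\to\infty$, then $\Phi\le\Psi(xt)L+J((1-x)t)\sim F(x)$. If $xt=O(1)$, then $\Phi\le J(t)\sim J((1-x)t)\le F(x)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:delta} and~\ref{cor:window}]
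For $t=\delta\mu$, hypothesis \eqref{eq:hyp} follows from \eqref{eq:var}. If $d\to0$, then $\sigma^2\sim\mu$, and Corollary~\ref{cor:delta} restates Theorem~\ref{thm:explicit}. If $d\gtrsim1$, then $\mu$ and $\mu^2/\sigma^2$ are both $\gtrsim Np\gg\sqrt\mu\,L$. So the two minima are both asymptotic to $\sqrt{2(k-1)\delta\mu}\,L$.

The formula in Corollary~\ref{cor:window} follows from $h(x)\sim x^2/2$ as $x\to0$. For $x>0$, the inequality $\beta\sqrt x+(1-x)^2<1$ says that $\beta<\sqrt x(2-x)$, and the right side has maximum $\sqrt{32/27}$, at $x=2/3$. Below this threshold, differentiation shows that the minimizer is the larger root of $4\sqrt x(1-x)=\beta$, which lies in $(2/3,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}, assuming Theorem~\ref{thm:stability}]
The hypothesis $J(t)\gtrsim\sqrt tL$ gives $m\asymp\sqrt t$. It also gives $p\to0$, since $J(t)=o(\sqrt t)$ when $p\gtrsim1$. Apply Proposition~\ref{prop:loc} with $y=(1+3\eps)\Phi$, and compare with Theorem~\ref{thm:main}. Since $(1-\eps)(1+3\eps)\ge1+\eps$, with conditional probability $1-o(1)$ some $U\subset R$ satisfies \eqref{eq:goodU}. This remains true if $\eps\to0$ sufficiently slowly.

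Take such a set $U$, and note that $|U|\lesssim\sqrt t$. Put $t'=(1-2\eps)t$ and $x=\min\{1,X(U)/t'\}$. By \eqref{eq:goodU} and \eqref{eq:J},
\[
(1+3\eps)\Phi\ge(1-2\eps)^2F(x)+\big(|U|-\sqrt{2(k-1)xt'}\big)L,
\]
and the last term is nonnegative by \eqref{eq:max}. Since $\Phi\sim\min F\asymp\sqrt tL$, we deduce that
\[
F(x)\sim\min F,\qquad|U|=\sqrt{2(k-1)xt}+o(\sqrt t),\qquad X(U)=xt+o(t),
\]
where the last estimate uses \eqref{eq:max} again. Part (b) now follows from $X^*\le X(U)+\eps t$. For (a), take $P=\emptyset$ if $x\to0$, and apply Theorem~\ref{thm:stability} to $U$ if $x\gtrsim1$. The argument applies to every sequence of sets satisfying \eqref{eq:goodU}, so the error terms are uniform.
\end{proof}

\section{Nearly maximizing the number of $k$-APs}

In this section we prove Theorem~\ref{thm:stability}. Call two sets \emph{close} if their symmetric difference has size $o(n)$. Passing to a close set of size $O(n)$ changes $X_k$ by $o(n^2)$.

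\subsection{Three-term progressions in $\ZZ$}
We show that $A$ is almost invariant under many translations, and apply Freiman's theorem to the set of these translations. Small doubling of level sets of a convolution was used in a similar way by Christ~\cite{Christ}. We need Freiman's $3k-4$ theorem \cite[Theorem~5.11]{TV}: if $B\subset\ZZ$ is finite and $|B+B|\le3|B|-4$, then $B$ lies in a progression with at most $|B+B|-|B|+1$ terms.

\medskip
\emph{Step 1: reflections.} Write $A=\{a_1<\dots<a_n\}$. As in \cite{GS}, we have
\[
|A\cap(2a_i-A)|\le2\min\{i-1,n-i\}+1=n-|n+1-2i|.
\]
Summing over $i$ gives $2X_3(A)+n\ge(1-o(1))n^2/2$ on the left and $n^2/2+O(1)$ on the right. So there is $\eps\to0$, with $\eps n\to\infty$, such that all but $\eps n$ indices $i$ satisfy
\begin{equation}\label{eq:reflect}
|A\setminus(2a_i-A)|\le|n+1-2i|+\eps n.
\end{equation}
Taking such an index near $n/2$, we find $c\in A$ with
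\begin{equation}\label{eq:centre}
|A\setminus(2c-A)|=O(\eps n).
\end{equation}

\emph{Step 2: translations.} Let $\tau(w):=|A\setminus(A+w)|=\frac12|A\triangle(A+w)|$ and $\Sigma(u):=\{w\in\ZZ:\tau(w)\le u\}$. The function $\tau$ is even and subadditive. Composing the reflections in \eqref{eq:reflect} and \eqref{eq:centre} gives $\tau(2a_i-2c)\le|n+1-2i|+O(\eps n)$. Hence
\[
|\Sigma(u)|\ge u-O(\eps n)\qquad(0\le u\le n).
\]
On the other hand, $\sum_w|A\cap(A+w)|=n^2$, so $|\Sigma(n/2)|\le2n$.

Put $f(u):=(|\Sigma(u)|-1)/u$. Since $\Sigma(2u)\supset\Sigma(u)+\Sigma(u)$ and $|B+B|\ge2|B|-1$, we have $f(2u)\ge f(u)$. Consider the values $u=2^{-j}n$ in $[\eps^{1/2}n,\eps^{1/4}n]$. Their number tends to infinity, and each has $1-o(1)\le f(u)\le4$. So one of them has $f(2u)\sim f(u)$, and thus
\[
|\Sigma(u)+\Sigma(u)|\le(2+o(1))|\Sigma(u)|.
\]
By Freiman's theorem, $\Sigma(u)$ has density $1-o(1)$ in the smallest progression containing it. As $\Sigma(u)$ is symmetric and contains $0$, this progression is $\{jq:|j|\le\ell\}$ for some positive integers $q,\ell$. We have $\tau(\ell q)\le u$ and $2\ell\ge(1-o(1))u$. By the density bound, each $jq$ with $0\le j\le\ell$ is a sum of two elements of $\Sigma(u)$, so $\tau(jq)\le2u$.

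\medskip
\emph{Step 3: two progressions.} Let $\psi:=\frac1\ell\sum_{j=0}^{\ell-1}\one_{A+jq}$. Then
\[
\sum_x|\psi(x)-\one_A(x)|\le4u=o(n),\qquad\frac12\sum_x|\psi(x)-\psi(x-q)|=\frac{\tau(\ell q)}\ell\le2+o(1).
\]
For $0<s<1$, let $A_s:=\{x:\psi(x)>s\}$, and let $\nu(s)$ be the number of maximal progressions of difference $q$ in $A_s$. The two displayed quantities equal $\int_0^1|A_s\triangle A|\,ds$ and $\int_0^1\nu(s)\,ds$. So $\nu(s)\le2$ on a set of measure at least $1/3-o(1)$, and for some such $s$ the set $A_s$ is close to $A$.

We may therefore assume that $A=P_1\cup P_2$, a disjoint union of two progressions of difference $q$. A single progression is close to a model set, so we may also assume that $|P_1|,|P_2|\gtrsim n$. Applying Step 1 to the new set, we find $c\in A$, say $c\in P_1$, such that the reflection $\rho(x)=2c-x$ maps all but $o(n)$ elements of $A$ into $A$.

Suppose that $P_1$ and $P_2$ lie in the same class modulo $q$. The image $\rho(P_2)$ is on the other side of $c$ from $P_2$, so some element of $P_2$ is mapped into $P_1$. Then $\rho$ maps into $P_1$ every element of the class that lies between $P_1$ and $P_2$. These elements are not in $A$, so there are $o(n)$ of them. Hence $A$ is close to a progression.

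Suppose that the classes are different. As $\rho$ preserves the class of $P_1$, each $P_i$ is close to $\rho(P_i)$. In particular $\rho$ preserves the class of $P_2$, which forces $q$ to be even and $P_2\subset c+q/2+q\ZZ$. Both progressions are centered at $c$ up to $o(n)$ terms. Hence $A$ is close to a translate of $\frac q2\cdot G(a,b)$ for some $a\le b$. \qed

\subsection{Longer progressions in $\ZZ$}\label{sec:blocks}
Split $A$ into consecutive blocks $B_1<\dots<B_{k-1}$ whose sizes differ by at most $1$. Given a $k$-AP $x_1<\dots<x_k$ in $A$, let $j\ge1$ be least such that $x_{j+1}\in B_1\cup\dots\cup B_j$. Then $x_j,x_{j+1}\in B_j$, and the triple $(j,x_j,x_{j+1})$ determines the progression. So for every $k\ge3$,
\[
X_k(A)\le\sum_j\binom{|B_j|}2\le\frac{n^2}{2(k-1)}.
\]
This is a non-inductive form of the argument in \cite[Section~8.1]{BGSZ}, and it proves \eqref{eq:max}.

Now let $k\ge4$, and suppose that equality holds asymptotically. Then all but $o(n^2)$ pairs $x<y$ in $B_j$ are the $j$th and $(j+1)$st terms of a $k$-AP in $A$. Such a pair has $2y-x\in A$ if $j\le k-2$, and $2x-y\in A$ if $j\ge2$.

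Fix $j\le k-2$. We claim that $B_j\cup B_{j+1}$ has asymptotically the maximum number of $3$-APs. By averaging, among the smallest $o(n)$ elements of $B_{j+1}$ there is a $y'$ such that $2y'-z\in A$ for all but $o(n)$ of the $z>y'$ in $B_{j+1}$. So the interval $[2y'-\max B_{j+1},\,y')$ contains at least $|B_j|-o(n)$ elements of $A$. It therefore contains all but $o(n)$ elements $x$ of $B_j$. For these $x$ and every $y\in B_j$, we have $2y-x<2y'-x\le\max B_{j+1}$. Thus almost every pair $x<y$ in $B_j$ gives a $3$-AP in $B_j\cup B_{j+1}$ with middle term $y\in B_j$. By symmetry, almost every pair in $B_{j+1}$ gives one with middle term in $B_{j+1}$. The total is $(1-o(1))|B_j\cup B_{j+1}|^2/4$, as claimed.

By the case $k=3$, the set $B_j\cup B_{j+1}$ is close to an affine image $G_j$ of some $G(a,b)$. The block $B_j$ is then close to the left half of $G_j$, and $B_{j+1}$ to the right half. For $x\in A$, let $\xi(x)$ be the distance from $x$ to the next element of $A$. For all but $o(n)$ elements of $B_j\cup B_{j+1}$, this is also the distance to the next element of $G_j$. The gaps of $G_j$ are nonincreasing on its left half and nondecreasing on its right half. So on each block $B_i$ with $2\le i\le k-2$, the function $\xi$ is both nonincreasing and nondecreasing outside a set of size $o(n)$. It is therefore constant outside that set.

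As $k\ge4$, each pair $B_j,B_{j+1}$ includes such a block. So almost all gaps in one half of $G_j$ are equal. By its symmetry, $G_j$ is then close to a progression $P_j$. The progressions $P_j$ and $P_{j+1}$ share two elements of $B_{j+1}$ that are consecutive in both, so they overlap and have the same difference. Hence $P_1\cup\dots\cup P_{k-2}$ is a progression, and it is close to $A$. \qed

\subsection{Progressions in $\ZZ/N\ZZ$}
We follow the rectification argument of \cite{GS} and \cite[Section~8.3]{BGSZ}. By \cite[Lemma~8.4]{BGSZ}, if $N$ is prime, $n$ is large, $n/N$ is small, and $X_k(A)\ge(1-\frac1{100k^2})\frac{n^2}{2(k-1)}$, then some dilate of $A$ has all but $n/(10k^2)$ of its elements in an interval of length $N/(100k)$. After an affine map, we may thus assume that $A_0:=A\cap[-\frac N{100k},\frac N{100k}]$ satisfies $|A\setminus A_0|\le n/(10k^2)$.

Let $A_1:=\{x\in A:2x\in(-N/4,N/4)\}$ and $n_2:=|A\setminus A_1|$. A $k$-AP in $A$ with two of its first three terms in $A_0$ lies in $A_1$. So a $k$-AP in $A$ that does not lie in $A_1$ has a term in $A\setminus A_1$, and a different term, among its first three, in $A\setminus A_0$. There are at most $3k\cdot n_2\cdot n/(10k^2)$ of these. The set $2\cdot A_1$ has the same $k$-APs as its lift to the integers in $(-N/4,N/4)$. Therefore
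\[
X_k(A)\le\frac{(n-n_2)^2}{2(k-1)}+\frac{3nn_2}{10k}\le\frac{n^2}{2(k-1)}-\frac{nn_2}{5k}.
\]
It follows that $n_2=o(n)$. Applying the integer case to the lift of $2\cdot A_1$ and undoing the affine maps completes the proof of Theorem~\ref{thm:stability}. \qed

\begin{thebibliography}{99}

\bibitem{BKL} Y.~Barhoumi-Andr\'eani, C.~Koch, and H.~Liu, Bivariate fluctuations for the number of arithmetic progressions in random sets, \emph{Electron. J. Probab.} 24 (2019), no.~145.

\bibitem{BGSZ} B.~B. Bhattacharya, S.~Ganguly, X.~Shao, and Y.~Zhao, Upper tail large deviations for arithmetic progressions in a random set, \emph{Int. Math. Res. Not.} (2020), no.~1, 167--213. Numbering refers to arXiv:1605.02994.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BG} J.~Bri\"et and S.~Gopi, Gaussian width bounds with applications to arithmetic progressions in random settings, arXiv:1711.05624.

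\bibitem{CD} S.~Chatterjee and A.~Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016), 396--450.

\bibitem{Christ} M.~Christ, An approximate inverse Riesz--Sobolev inequality, preprint, 2011.

\bibitem{Eldan} R.~Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, \emph{Geom. Funct. Anal.} 28 (2018), 1548--1596.

\bibitem{FGSS} G.~Fiz Pontiveros, S.~Griffiths, M.~Secco, and O.~Serra, Deviation probabilities for arithmetic progressions and other regular discrete structures, arXiv:1910.12835.

\bibitem{Freedman} D.~A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{GS} B.~Green and O.~Sisask, On the maximal number of 3-term arithmetic progressions in subsets of $\ZZ/p\ZZ$, \emph{Bull. Lond. Math. Soc.} 40 (2008), 945--955.

\bibitem{GKS} S.~Griffiths, C.~Koch, and M.~Secco, Deviation probabilities for arithmetic progressions and irregular discrete structures, arXiv:2012.09280.

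\bibitem{HMS22} M.~Harel, F.~Mousset, and W.~Samotij, Upper tails via high moments and entropic stability, \emph{Duke Math. J.} 171 (2022), 2089--2192.

\bibitem{HMS24} M.~Harel, F.~Mousset, and W.~Samotij, Upper tails for arithmetic progressions revisited, arXiv:2409.08383.

\bibitem{JR} S.~Janson and A.~Ruci\'nski, The deletion method for upper tail estimates, \emph{Combinatorica} 24 (2004), 615--640.

\bibitem{Nag} A.~V. Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I, \emph{Theory Probab. Appl.} 14 (1969), 51--64.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{Tal} M.~Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

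\bibitem{War} L.~Warnke, Upper tails for arithmetic progressions in random subsets, \emph{Israel J. Math.} 221 (2017), 317--365.

\end{thebibliography}

\end{document}
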